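\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Coupled Diagonally Quadratic Backward Stochastic Volterra\\
Integral Equations with Unbounded Free Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

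\begin{abstract}
We study multi-dimensional backward stochastic Volterra integral equations (BSVIEs) with unbounded free terms. The $i$-th component of the generator is strictly quadratic in $Z^i$ and grows with order $1+\delta<2$ in the other components of $Z$. Under an extended convexity condition in $Z^i$, we prove existence and uniqueness when the size $\Xi$ of the data has all exponential moments and
$\int_1^\infty -\log\PP(\Xi>x)\,x^{-1-2/(1-\delta)}dx=\infty$.
For Lipschitz coupling, this covers all sub-Gaussian free terms. The integral test is sharp for uniqueness, already for a two-dimensional BSDE with a deterministic convex generator. Without convexity, we prove well-posedness under a doubly exponential moment condition, and a scalar example shows that a condition of this order is needed.
\end{abstract}

\noindent\textbf{AMS 2020 subject classifications.} 60H20, 60H10, 45D05.

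\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\cF,\PP)$ carrying a one-dimensional Brownian motion $W$, with augmented filtration $\{\cF_t\}_{t\ge0}$. We are concerned with the \emph{backward stochastic Volterra integral equation} (BSVIE)
\begin{equation}\label{bsvie}
Y(t)=\psi(t)+\int_t^Tg(t,s,Y(s),Z(t,s))\,ds-\int_t^TZ(t,s)\,dW(s),\qquad t\in[0,T].
\end{equation}
The \emph{free term} $\psi$, the \emph{generator} $g$ and the unknowns $Y,Z$ take values in $\R^n$. If $\psi\equiv\xi$ and $g$ does not involve $t$, one recovers the \emph{backward stochastic differential equation} (BSDE)
\begin{equation}\label{bsde}
Y(t)=\xi+\int_t^Tg(s,Y(s),Z(s))\,ds-\int_t^TZ(s)\,dW(s),\qquad t\in[0,T].
\end{equation}

Scalar BSDEs with quadratic growth in $Z$ were solved by Kobylanski \cite{Ko} for bounded $\xi$. For $\xi$ with exponential moments, existence is due to Briand--Hu \cite{BH06}. Uniqueness was obtained for convex generators in \cite{BH08,DHR}, under an extended convexity condition in \cite{FHT20}, and for regular functionals of a diffusion in \cite{BR}. Quadratic systems may have no solution even for bounded $\xi$ (Frei--dos Reis \cite{FR}). Hu--Tang \cite{HT} and Fan--Hu--Tang \cite{FHT23} solved \emph{diagonally quadratic} systems, in which $g^i$ is quadratic in $z^i$ only.

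For BSVIEs we refer to Lin \cite{Lin} and Yong \cite{Yong} for the basic theory, and to Wang--Sun--Yong \cite{WSY} for the scalar quadratic case. Our starting point is the work of Fan--Wang--Yong \cite{FWY}. Their Theorem 3.2 lets $g^i$ depend sub-quadratically on $z^j$, $j\ne i$, but requires $\psi$ to be bounded. Their Theorem 4.2 allows any $\psi$ with exponential moments of all orders, under extended convexity, but $g^i$ may not depend on $z^j$. The case in which coupling and unboundedness occur together is left open in their Remark 4.3.

The closest later results that we know concern BSDEs. In Fan--Hu--Tang \cite[Theorem 2.7]{FHT26}, the terminal value has all exponential moments, and the components that are Lipschitz in $z$ may interact. Each quadratic component, however, still depends on $z$ only through its own $z^i$. Interacting quadratic components are treated in \cite{FHT25}, \cite[Theorem 2.13]{FHT26} and, in a mean-field setting, \cite{JLS}. There $\xi$ must be a bounded variable plus the terminal value of a BMO martingale, so that a shift leads back to bounded data.

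We treat coupled quadratic components with free terms that are restricted only in size. Let $1+\delta\in[1,2)$ be the order of the off-diagonal growth, let $\Xi$ be the size of the data (see \eqref{Xi}), and put
\[
\lambda=\frac2{1-\delta}.
\]
Our results are the following. To our knowledge, they are new for BSDEs as well.

\medskip
(i) Under extended convexity in the diagonal variable, \eqref{bsvie} is uniquely solvable if $\Xi$ has all exponential moments and
\begin{equation}\label{test}
\int_1^\infty\frac{-\log\PP(\Xi>x)}{x^{1+\lambda}}\,dx=\infty
\end{equation}
(Theorem \ref{main}(i)). It is enough that $\E\exp(\eps\Xi^\lambda)<\infty$ for one $\eps>0$.

\medskip
(ii) For all the generators of \cite[Theorem 3.2]{FWY}, with no convexity, boundedness of the data can be replaced by a doubly exponential moment condition (Theorem \ref{main}(ii)).

\medskip
(iii) For every tail bound that makes the integral in \eqref{test} converge, uniqueness fails for some terminal value that obeys this bound and has all exponential moments (Theorem \ref{ce1}). So \cite[Theorem 4.2]{FWY} does not extend to coupled generators under its own integrability assumption, even for Lipschitz coupling. Without convexity, uniqueness fails for a scalar BSDE with $\E\exp(e^{|\xi|/3})<\infty$ (Theorem \ref{ce2}).

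\medskip
The main step is a stability estimate up to the time when the solutions may reach a level $M$. Under convexity it holds in $L^p$ with $p$ of order $M$, with growth rate of order $M^{\lambda-1}$. The product of these two orders explains the exponent in \eqref{test}.

Section 2 contains the hypotheses and three lemmas. Section 3 proves the well-posedness results, and Section 4 constructs the counterexamples. Section 5 comments on what remains open.

\section{Preliminaries}

\subsection{Spaces and notation}

Let $\Delta=\{(t,s):0\le t\le s\le T\}$ and $\E_\tau=\E[\,\cdot\,|\cF_\tau]$. Besides the $L^p(\Omega)$ norm $\|\cdot\|_p$, we use
\[
\|\zeta\|_{p,r}=(\E_r|\zeta|^p)^{1/p},\qquad
\cL^\mu_\tau[\zeta]=\mu^{-1}\log\E_\tau e^{\mu\zeta}\quad(\mu>0).
\]
The quantity $\cL^\mu_\tau[\zeta]$ increases with $\mu$ and $\zeta$ and dominates $\E_\tau\zeta$. Also,
\[
\cL_\tau^\mu[c\zeta]=c\,\cL_\tau^{c\mu}[\zeta]\quad(c>0),\qquad
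\cL_\tau^\mu[\zeta+\zeta']\le\cL_\tau^{2\mu}[\zeta]+\cL_\tau^{2\mu}[\zeta'].
\]
Let $N$ be a continuous local martingale vanishing up to time $\tau$, and let $R$ be a random variable. Since $e^{2N-2\langle N\rangle}$ is a supermartingale, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\E_\tau\exp\big(N_T-\langle N\rangle_T+R\big)\le\big(\E_\tau e^{2R}\big)^{1/2}.
\end{equation}
We also use the Burkholder--Davis--Gundy inequality in the form $\|N_T\|_q\le2\sqrt q\,\|\langle N\rangle_T^{1/2}\|_q$, $q\ge2$ (see \cite{CK}). Its conditional version follows on multiplying $N$ by indicators of sets in $\cF_\tau$.

The free term is $\mathcal B[0,T]\otimes\cF_T$-measurable. An \emph{adapted solution} is a pair $Y\in L^1([0,T]\times\Omega)$, $Z\in L^2(\Delta\times\Omega)$, with $Y$ and $Z(t,\cdot)$ progressively measurable, such that \eqref{bsvie} holds a.s.\ for a.e.\ $t$. We attach to it the processes $\eta(t,\cdot)$ on $[t,T]$ given by $\eta(t,t)=Y(t)$ and
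\begin{equation}\label{eta}
d_s\eta(t,s)=-g(t,s,Y(s),Z(t,s))\,ds+Z(t,s)\,dW(s).
\end{equation}
Thus $\eta(t,T)=\psi(t)$. We take $\eta$ jointly measurable and continuous in $s$. Essential suprema over time are taken pathwise with respect to Lebesgue measure, and Fubini's theorem lets us exchange ``a.e.\ $t$'' and ``a.s.''.

A solution is \emph{of class $\cE$} if $\esssup_t|Y(t)|$ and, for a.e.\ $t$, $\sup_s|\eta(t,s)|$ have exponential moments of all orders. These are the requirements on $Y$ and $\eta$ in \cite[Theorem 4.2]{FWY}.

\subsection{Hypotheses and the bounded case}

\noindent\textbf{(H2.1)} The map $g:\Delta\times\R^n\times\R^n\times\Omega\to\R^n$ is measurable, and progressively measurable in $(s,\omega)$. There are constants $\beta\ge\gamma>0$ and $\delta\in[0,1)$, a process $\alpha(t,s)\ge0$ with the same measurability, and a continuous nondecreasing $\phi:[0,\infty)\to[1,\infty)$ with the following properties. For each $i$, setting
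\[
a^i=\alpha(t,s)+\beta|y|+\beta\sum_{j\ne i}|z^j|^{1+\delta},
\]
we have
\begin{equation}\label{growth}
-a^i+\gamma|z^i|^2\le g^i(t,s,y,z)\le a^i+\beta|z^i|^2
\end{equation}
and
\begin{equation}\label{lip}
\begin{aligned}
|g^i(t,s,y,z)-g^i(t,s,\bar y,\bar z)|\le\phi(|y|\vee|\bar y|)\Big[&(1+|z|+|\bar z|)\big(|y-\bar y|+|z^i-\bar z^i|\big)\\
&+(1+|z|^\delta+|\bar z|^\delta)\sum_{j\ne i}|z^j-\bar z^j|\Big].
\end{aligned}
\end{equation}

This is (H3.1) of \cite{FWY} without the boundedness of $\int_t^T\alpha(t,s)ds$. We measure the data by
\begin{equation}\label{Xi}
\Xi=\esssup_{t\in[0,T]}\Big(|\psi(t)|+\int_t^T\alpha(t,s)\,ds\Big),\qquad
\Theta(x)=-\log\PP(\Xi>x)\in[0,\infty].
\end{equation}
The next hypothesis adds the extended convexity of \cite{FHT20,FWY}, in the diagonal variable only.

\medskip
\noindent\textbf{(H2.2)} (H2.1) holds with $\phi$ constant. For each $i$, when all other arguments are frozen, the function $f:z^i\mapsto g^i(t,s,y,z)$ satisfies, with $a=a^i$,
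\begin{equation}\label{conv}
f((1-\theta)w+\theta\bar w)-\theta f(\bar w)\le(1-\theta)(a+\beta w^2),\qquad w,\bar w\in\R,\ \theta\in(0,1).
\end{equation}

By \eqref{growth}, inequality \eqref{conv} holds whenever $g^i$ is convex in $z^i$. Another example is
\begin{equation}\label{example}
g^i=\tfrac12|z^i|^2+h^i(t,s,y,z),
\end{equation}
where $h^i$ is any function that is $L$-Lipschitz in $(y,z)$ and bounded at $(y,z)=0$. In this case the left side of \eqref{conv} is at most
\[
(1-\theta)\big[f(w)+\theta\big(2L|w-\bar w|-\tfrac12|w-\bar w|^2\big)\big]\le(1-\theta)\big(f(w)+2L^2\big),
\]
so (H2.2) holds with $\delta=0$ and constant $\alpha$. Components with the opposite sign and concavity are covered by replacing $(Y^i,Z^i)$ with $(-Y^i,-Z^i)$.

We use the following result to construct approximate solutions.

\begin{proposition}[{\cite[Theorem 3.2]{FWY}}]\label{bounded}
If {\rm(H2.1)} holds and $\Xi$ is bounded, then \eqref{bsvie} has a unique adapted solution such that $Y$ is bounded and $\E_\tau\int_\tau^T|Z(t,s)|^2ds$ is bounded, uniformly over a.e.\ $t$ and all stopping times $\tau\in[t,T]$.
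\end{proposition}

(The normalization $\phi(0)=0$ printed in \cite{FWY} is incompatible with \eqref{growth} and plays no role in the proof, so we omit it.) This solution is of class $\cE$, because $\eta(t,r)=\E_r[\psi(t)+\int_r^Tg\,ds]$ is bounded.

From now on, $K$ denotes a constant depending only on $(n,\beta,\gamma,\delta,T)$, whose value may change. The constants $K_0,K_1,K_2$ have the same dependence and are fixed once chosen, while $K_\kappa$ may also depend on a parameter $\kappa$.

\subsection{Three lemmas}

The first lemma is a form of the estimate for strictly quadratic generators in \cite{FHT20,FHT23}.

\begin{lemma}\label{lemZ}
Let {\rm(H2.1)} hold and $\eps_0=\gamma^2/(16n)$. If \eqref{eta} holds between two stopping times $t\le\tau\le\nu\le T$, then
\[
\E_\tau\exp\Big(\eps_0\int_\tau^\nu|Z(t,s)|^2ds\Big)\le K\big(\E_\tau e^{\gamma R/2}\big)^{1/2},
\]
where $R=|\eta(t,\tau)|+|\eta(t,\nu)|+\int_\tau^\nu(\alpha(t,s)+\beta|Y(s)|)\,ds$.
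\end{lemma}

\begin{proof}
By \eqref{growth} and Young's inequality, $\sum_ig^i\ge\frac\gamma2|z|^2-n(\alpha+\beta|y|)-K$. Put $A=\int_\tau^\nu|Z|^2ds$ and $N=\frac\gamma{4n}\int_\tau^\nu\sum_iZ^i\,dW$, so that $\langle N\rangle\le\eps_0A$. Summing the components of \eqref{eta} and multiplying by $\gamma/(4n)$ gives $2\eps_0A\le\gamma R/4+K+N$. Hence $\eps_0A\le N-\langle N\rangle+\gamma R/4+K$, and \eqref{cs} applies.
\end{proof}

The second lemma provides a substitute for a subgradient.

\begin{lemma}\label{lemC}
Let $f$ satisfy \eqref{conv}, so that $H(w):=a+\beta w^2-f(w)\ge0$. For $w,\wt w\in\R$, put $b=2\beta w+2\sqrt{\beta H(w)}\,\sgn(w-\wt w)$, where $\sgn0=1$. Then
\[
f(w)-f(\wt w)\le b\,(w-\wt w),\qquad bw-f(w)=\frac{b^2}{4\beta}-a.
\]
\end{lemma}

\begin{proof}
The identity is a rearrangement of $(b-2\beta w)^2=4\beta H(w)$. For the inequality, let $v=w-\wt w$ and write $w=(1-\theta)w'+\theta\wt w$. Since $(1-\theta)(w')^2+\theta\wt w^2-w^2=\frac\theta{1-\theta}v^2$, condition \eqref{conv} at $(w',\wt w)$ reads
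\[
H(\wt w)\le\frac{H(w)}\theta+\frac{\beta v^2}{1-\theta}.
\]
Taking the infimum over $\theta$ yields $H(\wt w)-H(w)\le2\sqrt{\beta H(w)}\,|v|+\beta v^2$. It remains to note that $f(w)-f(\wt w)=2\beta wv-\beta v^2+H(\wt w)-H(w)$.
\end{proof}

The third lemma is the classical reverse H\"older inequality \cite[Theorem 3.1]{Ka}, with the dependence of the exponent made explicit. Recall from \cite[Theorem 2.3]{Ka} that the stochastic exponential of a continuous BMO martingale is a uniformly integrable martingale.

\begin{lemma}\label{lemRH}
Let $B\ge1$, and let $b$ be progressively measurable with $\E_\tau\int_\tau^Tb^2ds\le B$ for all stopping times $\tau\in[r,T]$. Put $L=\int_r^Tb\,dW-\frac12\int_r^Tb^2ds$. Then $\E_r[e^L\zeta]\le2\|\zeta\|_{q,r}$ for all $\zeta\ge0$ and $q\ge e^{9B}$.
\end{lemma}

\begin{proof}
Let $d\Q=e^Ld\PP$ and $H=\int_r^Tb^2ds$. Given $\cF_\tau$, the event
\[
\Big\{\int_\tau^Tb^2ds\le4B,\ \Big|\int_\tau^Tb\,dW\Big|\le2\sqrt B\Big\}
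\]
has $\PP$-probability at least $\frac12$. Its conditional $\Q$-probability is therefore at least $\pi:=\frac12e^{-4B}$. Applying this at the times when $\int_r^\cdot b^2ds$ exceeds successive multiples of $4B$, we get $\Q(H>4Bk\,|\,\cF_r)\le e^{-\pi k}$ for integers $k\ge0$. Hence $\E_r^\Q e^{\pi H/(8B)}\le1+e^\pi\le4$.

For $\eps=1/(q-1)$ we have $\eps+2\eps^2\le\pi/(8B)$. By \eqref{cs} under $\Q$,
\[
\E_re^{(1+\eps)L}=\E_r^\Q e^{\eps L}\le\big(\E_r^\Q e^{(\eps+2\eps^2)H}\big)^{1/2}\le2.
\]
H\"older's inequality finishes the proof.
\end{proof}

\section{Coupled BSVIEs with Unbounded Free Terms}

Throughout this section, (H2.1) holds and $\Xi$ has exponential moments of all orders.

\subsection{A pointwise a priori bound}

\begin{proposition}\label{apriori}
There is $K_0\ge1$ such that every solution of class $\cE$ satisfies, for a.e.\ $t$,
\begin{equation}\label{bound}
|\eta(t,r)|\le X_r:=K_0+\log\E_re^{K_0\Xi},\qquad r\in[t,T].
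\end{equation}
Moreover, with $X^*=\sup_{r\le T}X_r$,
\begin{equation}\label{Zexp}
\esssup_t\E\exp\Big(\eps_0\int_t^T|Z(t,s)|^2ds\Big)\le K\,\E e^{KX^*}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Elimination of $Z$.} Fix $t$, and put
\[
A_r=\int_r^T|Z(t,s)|^2ds,\qquad B_r=\Xi+\beta\int_r^T|Y(s)|\,ds.
\]
Evaluate $a^i$ along the solution. For every $\kappa>0$,
\[
|\psi^i(t)|+\int_r^Ta^i\,ds\le B_r+\kappa A_r+K_\kappa.
\]
By Lemma \ref{lemZ}, $\E e^{\eps_0A_t}<\infty$. As $\kappa$ is arbitrary, $\int_t^Ta^ids$ has all exponential moments. By \eqref{growth} and It\^o's formula, $\exp\{2\beta(\eta^i(t,\cdot)+\int_t^\cdot a^ids)\}$ is then a submartingale, and $\eta^i(t,\cdot)-\int_t^\cdot a^ids$ is a supermartingale. Therefore
\[
|\eta^i(t,r)|\le\cL_r^{2\beta}[B_r+\kappa A_r]+K_\kappa
\le\cL_r^{4\beta}[B_r]+\kappa\cL_r^{4\beta\kappa}[A_r]+K_\kappa.
\]
If $4\beta\kappa\le\eps_0$, Lemma \ref{lemZ} gives $\cL_r^{4\beta\kappa}[A_r]\le K(1+|\eta(t,r)|+\cL_r^{4\beta}[B_r])$. We sum over $i$ and take $\kappa$ small enough to absorb $|\eta(t,r)|$. This gives $K_1\ge1$ with
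\begin{equation}\label{step1}
|\eta(t,r)|\le K_1\big(1+\cL_r^{4\beta}[B_r]\big).
\end{equation}

\textbf{Step 2.} \emph{Elimination of $Y$.} Let $m(r)=e^{3K_1\beta(T-r)}$ and $k=3K_1m$, so that $m(r)=1+\beta\int_r^Tk(s)ds$. Put
\[
\mu=2+16\beta m(0),\qquad G_r=1+\cL_r^\mu[\Xi],\qquad G_r^*=\sup_{r\le s\le T}G_s\ge\Xi.
\]
Since $e^{\mu G}$ is a martingale, $\PP(G_r^*-G_r>x\,|\,\cF_r)\le e^{-\mu x}$. Hence $\cL_r^{\mu/2}[G_r^*]\le G_r+1\le2G_r$.

Let $\rho=8\beta^2+2K_1\beta$ and
\[
\zeta=\esssup_s e^{\rho s}\big(|Y(s)|-k(s)G_s\big)^+,
\]
which has all exponential moments. Then $B_r\le m(r)G_r^*+\frac\beta\rho e^{-\rho r}\zeta$, and \eqref{step1} yields
\begin{equation}\label{step2}
|\eta(t,r)|\le k(r)G_r+\tfrac12e^{-\rho r}\log\E_re^\zeta.
\end{equation}
Taking $r=t$, we obtain $e^{2\zeta}\le\sup_r\E_re^\zeta$, and so $2(e^\zeta-1)\le\sup_r\E_r[e^\zeta-1]$. Doob's inequality gives $2\|e^\zeta-1\|_3\le\frac32\|e^\zeta-1\|_3$, whence $\zeta=0$.

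Now \eqref{step2} gives \eqref{bound} with $K_0=k(0)\vee\mu$. Estimate \eqref{Zexp} follows from Lemma \ref{lemZ} and Doob's inequality.
\end{proof}

Following the localization idea of \cite{BH06}, for $M\ge M_*:=2X_0+2$ we set
\[
\sigma_M=\inf\{r:X_r\ge M\}\wedge T,\qquad \pi_M=\PP(X^*\ge M).
\]
If $X_r\ge M$, then $\E_re^{K_0\Xi}\ge e^{M/2}+1$, and so $\E_r[e^{K_0\Xi}\one_{\{\Xi>M/(2K_0)\}}]\ge1$. The maximal and Cauchy--Schwarz inequalities give
\begin{equation}\label{tail}
\pi_M\le\|e^{K_0\Xi}\|_2\,\exp\Big(-\frac12\Theta\Big(\frac M{2K_0}\Big)\Big).
\end{equation}
Note also that
\begin{equation}\label{alpha}
\int_t^r\alpha(t,s)\,ds\le\E_r\Xi\le X_r\le M\qquad\text{for }t\le r\le\sigma_M.
\end{equation}

\subsection{Stability below a given level}

We call $(Y,Z,\eta)$ a \emph{solution of level $M$} if, for a.e.\ $t$, the following hold: $\eta(t,t)=Y(t)$; the bound \eqref{bound}; equation \eqref{eta} on $[t,t\vee\sigma_M]$; and $\eta(t,T)=\psi(t)$ on $\{X^*<M\}$. It is then also a solution of every level in $[M_*,M]$.

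For two solutions of level $M$, put $U=\eta-\wt\eta$, $V=Z-\wt Z$ and
\[
D_M(r)=\esssup_{t\in[0,T]}\ \sup_{s\in[t\vee r,T]}|U(t,s)|\one_{\{s<\sigma_M\}}.
\]
Clearly $D_M(r)\le2M$ and $D_M(T)=0$, and $D_M(r)$ is nondecreasing in $M$.

\begin{proposition}\label{stab}
There is $K_2\ge1$ with the following property. Let $M\ge M_*$ and $p=8q$, where
\[
q=\exp\big(K_2M\phi(M)^2\big),\qquad\text{or}\qquad q=K_2M\ \text{ if {\rm(H2.2)} holds}.
\]
Then any two solutions of level $M$ satisfy, for $0\le r_1\le r_2\le T$,
\begin{equation}\label{stabU}
\|D_M(r_1)\|_p\le K\exp\big(K\phi(M)^{2\lambda}p^{\lambda-1}(r_2-r_1)\big)\Big(\|D_M(r_2)\|_p+M\pi_M^{1/p}\Big),
\end{equation}
and
\begin{equation}\label{stabV}
\esssup_t\E\int_t^{t\vee\sigma_M}|V(t,s)|^2ds\le K\phi(M)^2p\,\|D_M(0)\|_p^2.
\end{equation}
\end{proposition}

\begin{proof}
In both cases $q\ge M\ge2$. Write $\phi=\phi(M)$, $\sigma=\sigma_M$, $D=D_M(r_1)$ and $h=r_2-r_1$. Fix $t$ outside a null set and $r\in[t\vee r_1,r_2)$, and let $\nu=r\vee(\sigma\wedge r_2)$.

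We suppress $t$ and work on the event $\{r<\sigma\}\in\cF_r$. Integrals run over $[r,\nu]$ unless stated otherwise. On this interval $|\eta|,|\wt\eta|\le M$ and $|U|\le D$. For a.e.\ $s$ in it, we also have $|Y(s)|,|\wt Y(s)|\le M$ and $|Y(s)-\wt Y(s)|\le D$. Put
\[
\Lambda=1+|Z|+|\wt Z|,\qquad A=\int\Lambda^2ds,\qquad I=\Big(\int|V|^2ds\Big)^{1/2}.
\]

\textbf{Step 1.} \emph{Estimate of $V$.} By Lemma \ref{lemZ} and \eqref{alpha}, with $c=\eps_0/6$,
\begin{equation}\label{expA}
\E_\tau\exp\Big(c\int_\tau^\nu\Lambda^2ds\Big)\le e^{KM}\qquad\text{for all stopping times }\tau\in[r,\nu].
\end{equation}
Applying $x^m\le m^me^x$ to $x=(cA-KM)^+$, we get
\begin{equation}\label{momA}
\|A\|_{m,r}\le Km,\qquad m\ge M.
\end{equation}
By \eqref{lip}, the two generators differ by at most $K\phi\Lambda(D+|V|)$. It\^o's formula for $|U|^2$ thus gives
\[
I^2\le D^2+K\phi\big(D^2A+DA^{1/2}I\big)+2\Big|\int U\cdot V\,dW\Big|.
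\]
Take the norm $\|\cdot\|_{q,r}$. The stochastic integral has norm at most $2\sqrt q\,\|DI\|_{q,r}$. By H\"older's inequality and \eqref{momA},
\[
\|I\|_{2q,r}^2\le K\phi q\|D\|_{4q,r}^2+K\phi\sqrt q\,\|D\|_{4q,r}\|I\|_{2q,r}.
\]
The left side is finite because $I^2\le A$. Hence
\begin{equation}\label{I}
\|I\|_{2q,r}\le K\phi\sqrt q\,\|D\|_{4q,r}.
\end{equation}
The choice $r_1=0$, $r_2=T$, $r=t$ proves \eqref{stabV}.

\medskip
\textbf{Step 2.} \emph{Change of measure.} Fix $i$, and let $\widehat Z$ be $Z$ with its $i$-th component replaced by $\wt Z^i$. We construct a BMO integrand $b$, vanishing outside $(r,\nu]$, such that on this interval
\begin{equation}\label{b}
g^i(s,Y,Z)-g^i(s,Y,\widehat Z)\le bV^i,
\end{equation}
and such that, with $L=\int b\,dW-\frac12\int b^2ds$ and $d\Q=e^Ld\PP$,
\begin{equation}\label{RH}
\E_r^\Q\zeta\le2\|\zeta\|_{q,r},\qquad\zeta\ge0.
\end{equation}

For the first choice of $q$, let $b$ be the difference quotient, with $b=0$ where $V^i=0$. Then $|b|\le2\phi\Lambda$, and \eqref{expA} gives $\E_\tau\int_\tau^Tb^2ds\le K\phi^2M$. So \eqref{RH} follows from Lemma \ref{lemRH} when $K_2$ is large.

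Now assume (H2.2), and take $b$ from Lemma \ref{lemC} with $w=Z^i$, $\wt w=\wt Z^i$ and $a=a^i$ evaluated at $(Y,Z)$. Then \eqref{b} holds. By \eqref{growth}, $b^2\le K(\alpha+M+\Lambda^2)$, so $b$ is a BMO integrand. The process $W^\Q=W-\int_0^\cdot b\,ds$ is a $\Q$-Brownian motion, and the identity in Lemma \ref{lemC} gives
\[
d\eta^i=\Big(\frac{b^2}{4\beta}-a^i\Big)ds+Z^i\,dW^\Q.
\]
Therefore, for every $\kappa>0$,
\[
\int b^2ds\le K_\kappa M+\kappa A-4\beta\int Z^i\,dW^\Q.
\]
Let $N=\int(b-4\beta Z^i)\,dW^\Q$, so that $\langle N\rangle\le2\int b^2ds+32\beta^2A$. Since $L=\int b\,dW^\Q+\frac12\int b^2ds$, we get
\[
L\le N-\tfrac12\int b^2ds+\kappa A+K_\kappa M.
\]
Fix $\kappa>0$ and $\eps\in(0,\frac14]$ with $\kappa+32\beta^2\eps\le c/4$. Then
\[
\eps L\le\eps N-\eps^2\langle N\rangle+\tfrac14\eps cA+KM.
\]
Put $J=\E_r^\Q e^{\eps L}=\E_re^{(1+\eps)L}\ge1$. By \eqref{cs} under $\Q$, H\"older's inequality and \eqref{expA},
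\[
J^2\le e^{KM}\E_r\big[e^Le^{\eps cA/2}\big]
\le e^{KM}J^{\frac1{1+\eps}}\big(\E_re^{(1+\eps)cA/2}\big)^{\frac\eps{1+\eps}}\le e^{KM}J.
\]
The same computation applies if $\nu$ is replaced by $\nu\wedge\inf\{s\ge r:\int_r^sb^2\ge l\}$, in which case $J$ is finite. Dividing by $J$ and letting $l\to\infty$, we obtain $J\le e^{KM}$ from Fatou's lemma.

For $q=K_2M$ with $K_2$ large, we have $1/(q-1)\le\eps$. Jensen's inequality under $\Q$ then gives
\[
\|e^L\|_{q/(q-1),r}\le J^{1/(q\eps)}\le2,
\]
and \eqref{RH} follows.

\medskip
\textbf{Step 3.} \emph{Estimate of $U$.} By \eqref{lip},
\[
|g^i(s,Y,\widehat Z)-g^i(s,\wt Y,\wt Z)|\le K\phi\,(\Lambda D+\Lambda^\delta|V|).
\]
The integral of the right side is at most $K\phi(h^{1/2}A^{1/2}D+h^{(1-\delta)/2}A^{\delta/2}I)$. We combine this with \eqref{b} and localize the stochastic integral, which is allowed because $U$ is bounded. This yields
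\[
U^i(r)\le\E_r^\Q\Big[|U(\nu)|+K\phi\big(h^{1/2}A^{1/2}D+h^{(1-\delta)/2}A^{\delta/2}I\big)\Big].
\]
If $r_2<\sigma$, then $|U(\nu)|\le D_M(r_2)$. If $r_2\ge\sigma$ and $X^*<M$, then $\nu=T$ and $U(\nu)=0$. In all cases,
\[
|U(\nu)|\le\Gamma:=D_M(r_2)+2M\one_{\{X^*\ge M\}}.
\]
Suppose that $h\le1$, and apply \eqref{RH}, H\"older's inequality, \eqref{momA} and \eqref{I}. Exchanging the two solutions gives the same bound for $-U^i(r)$. Since $h^{(1-\delta)/2}q^{(1+\delta)/2}=(hq^{\lambda-1})^{1/\lambda}$, we arrive at
\begin{equation}\label{pointwise}
|U(t,r)|\one_{\{r<\sigma\}}\le K\|\Gamma\|_{4q,r}+K\phi^2(hq^{\lambda-1})^{1/\lambda}\|D\|_{4q,r}.
\end{equation}

\textbf{Step 4.} \emph{Iteration.} The left side of \eqref{pointwise} is right-continuous in $r$, and the right side does not depend on $t$. So $D$ is at most $D_M(r_2)$ plus the supremum over $r$ of the right side. Doob's $L^2$ inequality gives $\|\sup_r\|\zeta\|_{4q,r}\|_p\le2\|\zeta\|_p$. Consequently,
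\[
\|D\|_p\le K\|\Gamma\|_p+K\phi^2(hq^{\lambda-1})^{1/\lambda}\|D\|_p.
\]
If $h\le h_0:=(K\phi^{2\lambda}q^{\lambda-1})^{-1}$ with $K$ large, the last term is absorbed, and
\[
\|D_M(r_1)\|_p+M\pi_M^{1/p}\le K\big(\|D_M(r_2)\|_p+M\pi_M^{1/p}\big).
\]
A general interval $[r_1,r_2]$ splits into at most $1+(r_2-r_1)/h_0$ intervals of length at most $h_0$. This proves \eqref{stabU}.
\end{proof}

\begin{remark}
Estimates in $L^p$, for large $p$, for BSDEs with BMO coefficients go back to \cite{BC,DT}. The measure in Step 2 is modeled on the dual measure of \cite{DHR}, whose entropy is controlled by convexity. What Step 2 adds is that, under (H2.2), the exponent $q$ can be taken linear in $M$. The general BMO theory gives only an exponential bound.
\end{remark}

\subsection{Existence and uniqueness}

We now come to the main result.

\begin{theorem}\label{main}
Let {\rm(H2.1)} hold, together with one of the following conditions:

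{\rm(i)} {\rm(H2.2)} holds, $\Xi$ has exponential moments of all orders, and $\int_1^\infty\Theta(x)x^{-1-\lambda}dx=\infty$;

{\rm(ii)} $\E\exp\big(\exp(\mu\,\Xi\,\phi(\mu\Xi)^2)\big)<\infty$ for every $\mu>0$.

\noindent Then BSVIE \eqref{bsvie} has a unique adapted solution of class $\cE$. It satisfies \eqref{bound} and \eqref{Zexp}.
\end{theorem}

\begin{proof}
In both cases $\Xi$ has all exponential moments. The first two steps prove the following assertion:
\begin{equation}\label{claim}
\begin{gathered}
\text{for all $M_0\ge M_*$ and $\eps>0$, there is $M\ge M_0$ such that}\\
\text{any two solutions of level $M$ satisfy $\E D_{M_0}(0)\le\eps$.}
\end{gathered}
\end{equation}
Constants $C,C'\ge1$ and $c>0$ may depend on the data, but not on the level or on the solutions.

\medskip
\textbf{Step 1.} \emph{Proof of \eqref{claim} under {\rm(i)}.} We raise the level as time advances, as in the theory of T\"acklind's uniqueness classes for the heat equation \cite{Ta}. For $k\ge1$, put
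\[
\theta_k=\min\big\{1,\ 2^{-\lambda k}\Theta(2^{k-1}/K_0)\big\},\qquad p_k=8K_22^k.
\]
Since $\Theta$ is nondecreasing, (i) implies $\sum_k\theta_k=\infty$. By \eqref{stabU} and \eqref{tail}, if $2^k\ge M_*$ then
\begin{equation}\label{dyadic}
\|D_{2^k}(r_1)\|_{p_k}\le C\exp\big(C2^{(\lambda-1)k}(r_2-r_1)\big)
\Big(\|D_{2^k}(r_2)\|_{p_k}+2^k\exp\big(-c\,2^{(\lambda-1)k}\theta_k\big)\Big).
\end{equation}

The sequence $2^{k/2}\theta_k$ is unbounded. Let $k_1<k_2<\cdots$ be the indices at which it equals its running maximum. For $k_j\le k<k_{j+1}$ we have $\theta_k\le2^{-(k-k_j)/2}\theta_{k_j}$, so $\sum_j\theta_{k_j}=\infty$. Put $x_j=2^{(\lambda-1)k_j}\theta_{k_j}$. Since $\lambda\ge2$,
\[
x_{j+1}\ge\sqrt2\,x_j,\qquad \sum_{l\le j}x_l\le4x_j,\qquad\text{and}\quad x_j\ge2^{k_j/2}\ \text{ for large }j.
\]
Given a large $j_0$, define $s_{j_0}=0$ and $s_{j+1}=T\wedge(s_j+\frac c{8C}\theta_{k_j})$. Then $s_{j_1}=T$ for some finite $j_1$.

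Take two solutions of level $2^{k_{j_1}}$, and let $d_j=\|D_{2^{k_j}}(s_j)\|_{p_{k_j}}$. We have $d_{j_1}=0$. By \eqref{dyadic} and monotonicity in the level and the exponent,
\[
d_j\le Ce^{cx_j/8}\big(d_{j+1}+2^{k_j}e^{-cx_j}\big),\qquad j_0\le j<j_1.
\]
Iterating, and using $j\le k_j$, we obtain
\[
d_{j_0}\le\sum_{j\ge j_0}C^j2^{k_j}e^{-cx_j/2}\le\sum_{k\ge k_{j_0}}(2C)^k\exp\big(-\tfrac c2\,2^{k/2}\big).
\]
The right side tends to $0$ as $j_0\to\infty$. Since $\E D_{M_0}(0)\le d_{j_0}$ once $2^{k_{j_0}}\ge M_0$, assertion \eqref{claim} follows.

\medskip
\textbf{Step 2.} \emph{Proof of \eqref{claim} under {\rm(ii)}.} Put $E_M=\exp(M\phi(M)^2)$. We use \eqref{stabU} with the first choice of $q$ and $[r_1,r_2]=[0,T]$. Together with \eqref{tail}, it gives
\[
\E D_{M_0}(0)\le\|D_M(0)\|_p\le C\exp\Big(E_M^C-E_M^{-C}\,\Theta\Big(\frac M{2K_0}\Big)\Big).
\]
Markov's inequality and (ii) with $\mu=6CK_0$ show that $\Theta(M/(2K_0))\ge E_M^{3C}-C'$. So the right side tends to $0$ as $M\to\infty$.

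\medskip
\textbf{Step 3.} \emph{Uniqueness.} By Proposition \ref{apriori}, two solutions of class $\cE$ are solutions of every level. By \eqref{claim}, $D_M(0)=0$ for all $M$. Almost surely $\sigma_M=T$ for large $M$, so $Y=\wt Y$. Then \eqref{stabV} gives $Z=\wt Z$.

\medskip
\textbf{Step 4.} \emph{Existence.} For integers $m\ge M_*$, set
\[
\psi_m=\psi\one_{\{X^*<m\}},\qquad
g_m^i=g^i\one_{\{s<\sigma_m\}}+\gamma|z^i|^2\one_{\{s\ge\sigma_m\}}.
\]
The generator $g_m$ satisfies (H2.1) with the same $\beta,\gamma,\delta$, with $\alpha\one_{\{s<\sigma_m\}}$, and with $\phi\vee\gamma$. By \eqref{alpha} and $\Xi\le X_T$, the size of these data is at most $\Xi\wedge2m$.

Proposition \ref{bounded} provides a solution $(Y_m,Z_m,\eta_m)$. By Proposition \ref{apriori}, it satisfies \eqref{bound} and \eqref{Zexp} with the original process $X$. Hence it is a solution of level $m$ for $(\psi,g)$.

Fix $M$. By \eqref{claim}, the variable $D_M(0)$ formed from the $m$-th and $l$-th solutions tends to $0$ in $L^1$ as $m,l\to\infty$. Being bounded, it tends to $0$ in every $L^p$, $p<\infty$. On $\{X^*<M\}$ it equals $\esssup_t\sup_s|\eta_m-\eta_l|$. As $M$ is arbitrary, there are a subsequence and a limit $\eta$ satisfying \eqref{bound} such that
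\[
\esssup_t\sup_s|\eta_m(t,s)-\eta(t,s)|\to0\quad\text{a.s.}
\]
In particular, $Y_m$ converges a.e.\ to a progressively measurable $Y$ with $Y(t)=\eta(t,t)$.

By \eqref{Zexp}, $\E[\one_{\{X^*\ge M\}}\iint_\Delta|Z_m|^2]\le C\pi_M^{1/2}$. This bound and \eqref{stabV} show that $Z_m$ converges in $L^2(\Delta\times\Omega)$ to some $Z$.

Finally, $g_m(t,s,Y_m,Z_m)\to g(t,s,Y,Z)$ in measure. These functions are bounded by the uniformly integrable family $K(1+\alpha+X^*+|Z_m|^2)$, so the convergence holds in $L^1(\Delta\times\Omega)$. We may therefore pass to the limit in \eqref{bsvie} and \eqref{eta}. By \eqref{bound}, the solution $(Y,Z)$ is of class $\cE$.
\end{proof}

\begin{remark}
We compare Theorem \ref{main} with earlier results.

(a) Condition (ii) holds for bounded $\Xi$, and for every $\phi$ it admits unbounded $\Xi$. So the theorem strictly extends \cite[Theorem 3.2]{FWY} with no further assumption on $g$. For constant $\phi$, condition (ii) says that $\E\exp(e^{\mu\Xi})<\infty$ for all $\mu$.

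(b) Under (H2.2) with bounded $\alpha$, condition (i) covers every measurable free term with
\[
|\psi(t)|\le C\Big(1+\sup_{s\le T}|W(s)|^{1-\delta}\Big).
\]
One example has components $|W(T/2)|^{1-\delta}\sgn(W(T)-W(T/2))$. Its conditional variance given $\cF_{T/2}$ is unbounded, so it is not of the bounded-plus-BMO form used in \cite{FHT25,FHT26,JLS}.

(c) The generator \eqref{example} lies outside \cite[Theorem 4.2]{FWY} and \cite[Theorems 2.2 and 2.7]{FHT26} as soon as some $h^i$ depends on $z^j$ with $j\ne i$. Theorem \ref{main} solves the equation with this generator for every sub-Gaussian free term.
\end{remark}

\section{Equations with More Than One Solution}

A solution of BSDE \eqref{bsde} solves BSVIE \eqref{bsvie} with $\psi\equiv\xi$, $Z(t,s)=Z(s)$ and $\eta(t,s)=Y(s)$. It is therefore enough to give counterexamples for BSDEs. We construct, forward in time, two solutions $(Y,Z)$ and $(\wt Y,\wt Z)$ of
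\begin{equation}\label{forward}
dY=-g(Z)\,ds+Z\,dW
\end{equation}
with different initial values. We say that they \emph{merge} when $U=Y-\wt Y$ reaches $0$. Our generators vanish at $0$, so after merging we set $Z=\wt Z=0$. If merging occurs before $T$ almost surely, the two solutions have the same terminal value. For earlier counterexamples in BSDE theory built from explicit stochastic integrals, see \cite{DHB,FR}.

\subsection{The coupled convex case}

Let $n=2$, $\delta\in[0,1)$ and
\begin{equation}\label{gce}
g^1(z)=\tfrac12|z^1|^2+\big((z^2)^+\big)^{1+\delta},\qquad
g^2(z)=\tfrac12|z^2|^2+\big((z^1)^+\big)^{1+\delta}.
\end{equation}
Both components are convex, and (H2.2) holds with $\alpha=0$. Write
\[
x=\big(e^{Y^1},e^{\wt Y^1},e^{Y^2},e^{\wt Y^2}\big),\qquad\kappa=\tfrac1{256}.
\]
We describe two ways to continue the pair of solutions from a stopping time $\tau$.

\begin{lemma}[Splitting]\label{split}
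Let $h>0$ and $\pi\in(0,1)$. Suppose that $x(\tau)=\pi x^++(1-\pi)x^-$, where $x^\pm$ are $\cF_\tau$-measurable and $0<x^-\le x^+$ coordinatewise. Then the pair can be continued to $[\tau,\tau+h]$ so that $x$ stays on the segment $[x^-,x^+]$. It ends at $x^+$ with conditional probability $\pi$, and at $x^-$ otherwise.
\end{lemma}

\begin{proof}
Choose $c$ with $\PP(W(h)<c)=\pi$. For $s\in[\tau,\tau+h]$, let $m(s)$ be the conditional probability of $\{W(\tau+h)-W(\tau)<c\}$ given $\cF_s$. Then $dm=\ell\,dW$ with $\ell\le0$. Put $x=x^-+m\,(x^+-x^-)$. The logarithm of each coordinate has a differential $-\frac12\zeta^2ds+\zeta\,dW$ with $\zeta\le0$. The coupling terms in \eqref{gce} therefore vanish, and \eqref{forward} holds.
\end{proof}

\begin{lemma}[Transfer]\label{transfer}
Let $\{i,j\}=\{1,2\}$ and $\varrho\ge1$. Let $\eps$ be $\cF_\tau$-measurable with $|\eps|\varrho^{1-\delta}\le\kappa$. Then the pair can be continued, for a time at most $\varrho^{-2}$, so that $U^i$ changes by exactly $-\eps$. Throughout this time, the increments of $U^i,U^j,\wt Y^i,\wt Y^j$ from their values at $\tau$ are bounded in absolute value by $|\eps|$, $17\kappa$, $\frac52$, $\frac32$, respectively.
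\end{lemma}

\begin{proof}
Use the clock $v=\varrho^2(s-\tau)$ and the Brownian motion $B_v=\varrho(W(s)-W(\tau))$. Stop when $B_v^2+v=1$. Until then, $v\le1$ and $|B|\le1$. Define $f$ on $[-1,1]$ by
\[
(1+f(w))^{1+\delta}=1+2\eps\varrho^{1-\delta}(1-w-\eps w^2).
\]
The right side is within $6\kappa$ of $1$, and $|f|,|f'|\le6\kappa$. Choose
\[
\wt Z^i=-\varrho,\qquad Z^i=-\varrho(1+2\eps B),\qquad \wt Z^j=\varrho,\qquad Z^j=\varrho(1+f(B)).
\]
The first two are negative and the last two are positive. Equation \eqref{forward} becomes
\begin{align*}
d\wt Y^i&=-\big(\tfrac12+\varrho^{\delta-1}\big)dv-dB,\qquad d\wt Y^j=-\tfrac12dv+dB,\\
dU^i&=-\big[2\eps B+2\eps^2B^2+2\eps(1-B-\eps B^2)\big]dv-2\eps B\,dB=-\eps\,d(B^2+v),\\
dU^j&=-\big(f(B)+\tfrac12f(B)^2\big)dv+f(B)\,dB.
\end{align*}
By It\^o's formula, $\int_0^vf(B)\,dB=\int_0^{B_v}f(w)\,dw-\frac12\int_0^vf'(B_u)\,du$, which is at most $9\kappa$ in absolute value. The drift of $U^j$ contributes at most $8\kappa$. The other bounds are immediate.
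\end{proof}

Call a state \emph{$N$-admissible} if, for some ordering $\{i,j\}=\{1,2\}$,
\[
Y^j=\wt Y^j=0,\qquad |Y^i|,|\wt Y^i|\le2N,\qquad |U^i|\le\tfrac14.
\]
The next lemma either removes the discrepancy or hands it to the other component, keeping it below $\frac14$.

\begin{lemma}[Cycle]\label{cycle}
Let $N\ge256$ be an integer. From an $N$-admissible state, the pair can be continued for a time at most $3N(256/N)^\lambda$, with all components of $Y$ and $\wt Y$ staying in $[-13N,13N]$, so that the final state is merged or $N$-admissible. The conditional probability that it is not merged is at most $e^{-7N}$.
\end{lemma}

\begin{proof}
Let $\varrho=(\kappa N)^{1/(1-\delta)}$. Each splitting is given the duration $\varrho^{-2}=(256/N)^\lambda$. We shall make at most $2N+1$ moves, which gives the bound on time.

\emph{The opening move.} Split with $\pi=e^{-7N}$, leaving the $j$-coordinates unchanged. Take both $i$-coordinates of $x^-$ equal to $\frac12\min(e^{Y^i},e^{\wt Y^i})$. This determines $x^+$. At $x^-$ the solutions have merged, and we stop. At $x^+$, both $Y^i$ and $\wt Y^i$ have undergone the map $y\mapsto7N+\log(e^y-c)$, where $0<c\le\frac12\min(e^{Y^i},e^{\wt Y^i})$. Between the two points this map has derivative at most $2$. So now
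\[
Y^i,\wt Y^i\in[5N-1,9N],\qquad|U^i|\le\tfrac12.
\]

\emph{The rounds.} We then perform rounds $l=1,\dots,N$. In round $l$, first apply Lemma \ref{transfer} with $\eps_l=U^i/(N-l+1)$. Then split with $\pi=\frac12$, where both $i$-coordinates of $x^-$ equal $1$, and both $j$-coordinates of $x^+$ equal $\max(e^{Y^j},e^{\wt Y^j})$. The other coordinates are determined by $x^++x^-=2x$. If the outcome is $x^-$, the cycle ends. Otherwise we go on to the next round.

We show by induction that, at the start of round $l$,
\begin{equation}\label{induct}
\begin{gathered}
U^j=0,\qquad|Y^j|\le2(l-1),\qquad|\eps_l|\le\frac{(1+e^{-N})^{l-1}}{2N},\\
Y^i,\wt Y^i\in[\,5N-1-3(l-1),\ 9N+4(l-1)\,].
\end{gathered}
\end{equation}
This is true for $l=1$. If it holds for $l$, then $|\eps_l|\le1/N$, so the transfer is allowed. It moves $Y^i,\wt Y^i$ by at most $3$, and $Y^j,\wt Y^j$ by at most $\frac32+17\kappa$. After it,
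\[
Y^i,\wt Y^i\ge N,\qquad U^i=(N-l)\eps_l,\qquad u:=|U^j|\le17\kappa.
\]
In particular $0<x^-\le x^+$, so the splitting is allowed too.

At $x^+$ we have $U^j=0$, and $Y^i,\wt Y^i$ have undergone the map $y\mapsto\log(2e^y-1)$. On $[N,\infty)$ this map raises $y$ by an amount in $[0,\log2]$ and has derivative at most $1+e^{-N}$. If $l<N$, this gives \eqref{induct} for $l+1$. If $l=N$, then $U^i=0$ as well, and the solutions have merged.

At $x^-$ we have $Y^i=\wt Y^i=0$. The larger of $Y^j,\wt Y^j$ is unchanged by the splitting, and
\[
|U^j|=-\log(2e^{-u}-1)\le3u\le51\kappa<\tfrac14.
\]
Since $\frac32+68\kappa<2$, we also have $|Y^j|,|\wt Y^j|\le2l$. The state is thus $N$-admissible, with $i$ and $j$ exchanged.

These bounds keep all components in $[-13N,13N]$. The solutions can fail to merge only if the opening move ends at $x^+$, which has probability $e^{-7N}$.
\end{proof}

\begin{theorem}\label{ce1}
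Let $T>0$ and $\delta\in[0,1)$. Let $F:[0,\infty)\to[0,\infty)$ be nondecreasing with
\[
\int_1^\infty F(x)\,x^{-1-\lambda}dx<\infty.
\]
Then there is a terminal value $\xi$ for which BSDE \eqref{bsde} with generator \eqref{gce} has two solutions with $Y(0)\ne\wt Y(0)$. Moreover, $S=\sup_s(|Y(s)|+|\wt Y(s)|)$ satisfies
\[
\E\exp\big(F(S)+\mu S\big)<\infty\qquad\text{for all }\mu>0.
\]
In particular, both solutions are of class $\cE$, and $\PP(|\xi|>x)\le Ce^{-F(x)}$.
\end{theorem}

\begin{proof}
Put $n_k=k+\lceil2^{-k}F(80\cdot2^k)\rceil$. By the assumption on $F$ and $\lambda\ge2$, the series $\sum_kn_k2^{(1-\lambda)k}$ converges. Choose $k_0\ge8$ with
\[
3\cdot256^\lambda\sum_{k\ge k_0}n_k2^{(1-\lambda)k}<T.
\]
Start from $Y(0)=(\frac14,0)$ and $\wt Y(0)=(0,0)$. For $k=k_0,k_0+1,\dots$, let stage $k$ consist of $n_k$ cycles with $N=2^k$. Stop as soon as a cycle ends in a merged state. The construction is possible because an $N$-admissible state is $2N$-admissible, and its total duration is less than $T$.

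The probability that stage $k+1$ is reached is at most
\[
\exp(-7\cdot2^kn_k)\le\exp\big(-k2^k-F(80\cdot2^k)\big).
\]
So the solutions merge after finitely many moves, almost surely. Let $\xi$ be their common final value. If they merge in stage $k+1$ or earlier, then $S\le80\cdot2^k$. Hence
\[
\E\exp\big(F(S)+\mu S\big)\le C_\mu+\sum_{k\ge k_0}\exp\big((80\mu-k)2^k\big)<\infty.
\]
The processes $Z,\wt Z$ are pathwise square integrable. By Lemma \ref{lemZ}, they belong to $L^2([0,T]\times\Omega)$.
\end{proof}

For instance, consider the generator \eqref{gce} and terminal values with
\[
\PP(|\xi|>x)\le C\exp\big(-x^\lambda/(\log x)^a\big)\qquad\text{for large }x.
\]
By Theorems \ref{main} and \ref{ce1}, uniqueness in class $\cE$ holds for all such $\xi$ if and only if $a\le1$.

\subsection{The scalar non-convex case}

The next example shows that (H2.2) cannot be dropped from Theorem \ref{main}(i). It also shows that ``every $\mu$'' cannot be replaced by ``some $\mu$'' in Theorem \ref{main}(ii). For the uniqueness question without convexity, compare \cite[Problem 5.5]{FHT1D}.

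\begin{theorem}\label{ce2}
Let $n=1$ and $T>0$. There are a function $g\in C^1(\R)$, with Lipschitz derivative and $\gamma z^2\le g(z)\le\beta z^2$ for some $\beta\ge\gamma>0$, and a terminal value $\xi$, such that BSDE \eqref{bsde} has two solutions with $Y(0)\ne\wt Y(0)$ and
\[
\E\exp(e^{S/3})<\infty,\qquad S=\sup_s\big(|Y(s)|\vee|\wt Y(s)|\big).
\]
\end{theorem}

\begin{proof}
Let $g(0)=0$ and $g(z)=z^2\chi_\pm(\log_2|z|)$ for $\pm z>0$. Here $\chi_\pm$ are smooth, positive and $1$-periodic, and are chosen so that
\[
g(z)=z-\tfrac12\ \text{ on }[\tfrac34,\tfrac54],\qquad g(z)=\tfrac12\ \text{ on }[-\tfrac54,-\tfrac34].
\]
This is possible because $\frac54<2\cdot\frac34$. The function $g$ has the stated properties, so (H2.1) holds with constant $\phi$. Moreover, $g(2z)=4g(z)$.

We first solve \eqref{forward} on $[0,\infty)$, with time $v$ and Brownian motion $B$. Start from $\wt Y=0$ and $U=\frac1{32}$. In stage $k\ge1$, let $\wt Z=\varsigma:=(-1)^k$, and let $(y_k,u_k)$ be the value of $(\wt Y,U)$ at the start of the stage. The process $R=\varsigma(\wt Y-y_k)$ satisfies $dR=-\frac\varsigma2dv+dB$. The stage ends when $R$ reaches $1$ or $-\log(1+k^2)$. During the stage, put
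\[
U=u_k\,\frac{1+k^2-e^{-R}}{k^2},\qquad V=\frac{u_ke^{-R}}{k^2}.
\]
At the lower barrier $U=0$, and we stop. At the upper barrier the next stage begins, with $0<u_{k+1}\le(1+k^{-2})u_k$.

Since $\prod_k(1+k^{-2})<4$, we always have $0\le U\le\frac18$ and $0<V\le2u_k\le\frac14$. By It\^o's formula and the choice of $g$,
\[
dU=-\tfrac{1+\varsigma}2V\,dv+V\,dB=-\big(g(\varsigma+V)-g(\varsigma)\big)dv+V\,dB.
\]
Thus $Y=\wt Y+U$ and $Z=\wt Z+V$ also solve \eqref{forward}.

In an even stage $e^R$ is a martingale, so the upper barrier is reached with probability at most $e^{-1}$. The index $\mathcal K$ of the last stage therefore satisfies $\PP(\mathcal K>2k)\le e^{-k}$, and the solutions merge in finite time. Since $y_k\in\{0,-1\}$, we have $S\le2+\log(1+\mathcal K^2)$. Hence $e^{S/3}\le C\mathcal K^{2/3}$, and $\E\exp(e^{S/3})<\infty$.

It remains to change time. Let $\varrho(s)=2^m$ on $[T-2^{-m}T,\,T-2^{-m-1}T)$ for $m\ge0$. Then $v(s)=\int_0^s\varrho^2$ maps $[0,T)$ onto $[0,\infty)$, and $B_{v(s)}=\int_0^s\varrho\,dW$ defines a Brownian motion. As $g(\varrho z)=\varrho^2g(z)$, the pairs $(Y_{v(s)},\varrho(s)Z_{v(s)})$ and $(\wt Y_{v(s)},\varrho(s)\wt Z_{v(s)})$ solve \eqref{forward}, and they merge before $T$. Square integrability of the integrands again follows from Lemma \ref{lemZ}.
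\end{proof}

\section{Concluding Remarks}

Under (H2.2), Theorems \ref{main} and \ref{ce1} identify the tail bounds that guarantee well-posedness for data with all exponential moments. The counterexamples concern uniqueness only. We do not know whether a solution of the coupled equation always exists when $\Xi$ has all exponential moments but \eqref{test} fails. Our proofs also use the lower bound in \eqref{growth} for every component. They therefore do not replace \cite[Theorem 4.2]{FWY} for generators without off-diagonal dependence, where neither this bound nor \eqref{test} is needed.

\end{document}
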